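\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Neutrino trident scattering at LHC energies beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent neutrino trident cross-section is derived to all orders in $Z\alpha$, at leading power in the neutrino energy. Its Born term takes a closed form proportional to the Coulomb energy of the nucleus. In the neutrino--antineutrino average, all multiphoton exchanges are summed by the Wichmann--Kroll energy of the Dirac sea. The ${\cal O}(\alpha)$ radiative corrections are obtained with next-to-leading logarithmic accuracy. For the main dimuon channel on tungsten at 1 TeV, the Coulomb correction is negligible and the net correction is $-0.3\%$. We estimate the remaining error from QED effects and weak couplings to be below $1\%$, compared with the $6\%$ and $5\%$ assigned to these sources in Born calculations.
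\end{abstract}

\keywords{Neutrino tridents; Coulomb corrections; radiative corrections; Forward Physics Facility.}

\maketitle

FASER and SND@LHC have observed neutrinos produced at the Large Hadron Collider (LHC) \cite{FASER,SND}. The larger detectors proposed for the Forward Physics Facility \cite{FPF} would give access to rare reactions at TeV energies. One of these is trident scattering, in which a neutrino creates two charged leptons in the electric field of a nucleus. Francener, Gon\c{c}alves and Gratieri \cite{FGG} calculated its cross-sections on tungsten and found observable rates at FASER$\nu$2, with more than $90\%$ due to coherent scattering. Altmannshofer {\it et al.} \cite{LHCtrident} included the backgrounds and showed that the dimuon channel can exceed $5\sigma$.

These predictions keep a single photon exchange with the nucleus. The $E_\nu\ln E_\nu$ growth of this Born term has long been known \cite{CSW,BS,AGPY}. The term has been integrated numerically with full kinematics \cite{Ballett,DUNE} and with $W$ and $Z$ propagators \cite{ZB}, and it underlies the recent projections for SHiP and a muon collider \cite{SHiP,MuCol}. For tungsten, however, $Z\alpha=0.54$. Coulomb corrections are known for pair production by photons and muons \cite{DBM,IKSS,MuTrident}, but to our knowledge neither they nor the ${\cal O}(\alpha)$ corrections have been calculated for the neutrino trident cross-section. Following Ref.~\cite{DUNE}, Bigaran {\it et al.} \cite{Bigaran} assign to the coherent tungsten cross-section an error of $6\%$ for higher orders in QED and $5\%$ for the choice of weak mixing angle, against $1\%$ for the form factor. In this letter we calculate both kinds of correction for the average of the neutrino and antineutrino cross-sections.

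We treat the reaction as deep inelastic scattering on the lepton sea of the nucleus. Lepton distributions are familiar for the proton \cite{LUXlep}. For a strong Coulomb field they were discussed by Artru and Benhizia \cite{AB}, who obtained a momentum sum rule for one bound electron. We need the corresponding rule for the whole Dirac sea. The momentum carried by the Coulomb field itself was considered in Refs.~\cite{AB,FS}. The derivation uses standard collinear factorization \cite{CSS,BB}, applied at every order in $Z\alpha$.

In what follows, the process $\nu A\to\nu'\ell_1^-\ell_2^+A$, with $\ell_i=e,\mu$, is described by
\begin{equation}
{\cal L}=-2\sqrt2\,G_F\,(\bar\nu'\gamma^\mu P_L\nu)\;\bar\ell_1\gamma_\mu(g_LP_L+g_RP_R)\ell_2 .
\end{equation}
For different lepton flavors, $(g_L,g_R)=(1,0)$. For equal flavors the tree-level values are $(\pm\frac12+s_W^2,\,s_W^2)$, with the upper sign if the neutrino has that flavor too. We define
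\begin{equation}
w_1=\tfrac13g_L^2+g_R^2,\qquad w_2=g_L^2+\tfrac13g_R^2 .
\end{equation}
The nucleus is a static spherical charge of size $R$ and form factor $F(q)$, with $Z\alpha<1$. Atomic electrons are neglected. The Coulomb energy, and an associated average over momentum transfers, are
\begin{equation}
E_C=\frac{Z^2\alpha}{\pi}\int_0^\infty dq\,F^2(q),\qquad
\langle h\rangle=\frac{\int_0^\infty dq\,F^2(q)\,h(q)}{\int_0^\infty dq\,F^2(q)} .
\end{equation}
A lepton of mass $m$ has the Hamiltonian $H=\bm\alpha\cdot\bm p+\beta m+V(r)$, with eigenvalues $\varepsilon_n$. The energy of its sea, ${\cal E}=\sum_{\varepsilon_n<0}\varepsilon_n$, is regularized gauge invariantly and measured from its value at $V=0$. It is even in $Z$ by Furry's theorem. The sum of its terms of order $Z^4$ and higher is finite, and we call it the Wichmann--Kroll energy ${\cal E}_{\rm WK}(Z,m)$ \cite{WK}.

Our main result holds for $\Lambda^2R\ll E_\nu\ll M_W^2R$, where $\Lambda=\max(m_1,m_2,1/R)$. To all orders in $Z\alpha$, and before radiative corrections,
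\begin{equation}
\sigma_{\nu,\bar\nu}=\sigma_0\Big[\sum_{i=1,2}w_i\,(L_i+C_i)\pm(w_2D_2-w_1D_1)\Big],\qquad
\sigma_0=\frac{4\alpha G_F^2E_\nu E_C}{9\pi^2},
\label{main}
\end{equation}
up to terms of order $G_F^2\Lambda^2$ times logarithms. Here $\sigma_{\bar\nu}$ refers to the charge-conjugate leptonic channel. The Born term is
\begin{align}
L_i&=\Big\langle\ln\frac{2E_\nu q}{m_i^2}-4-v\Big(\frac{q^2}{m_i^2}\Big)\Big\rangle,\label{L}\\
v(t)&=6\int_0^1dx\,x\bar x\Big[\ln(1+x\bar xt)-\frac12\,\frac{x\bar xt}{1+x\bar xt}\Big],\qquad \bar x=1-x,\nonumber
\end{align}
and the Coulomb correction is
\begin{equation}
C_i=\frac{3\pi}{\alpha E_C}\Big(1-Z\frac{\partial}{\partial Z}-\frac{m_i}{4}\frac{\partial}{\partial m_i}\Big){\cal E}_{\rm WK}(Z,m_i).
\label{C}
\end{equation}
The derivatives are taken at fixed nuclear shape. The constants $D_i$, defined in Eq.~(\ref{D}), are odd in $Z\alpha$ and cancel in the average $\bar\sigma=(\sigma_\nu+\sigma_{\bar\nu})/2$. Neither $C_i$ nor $D_i$ depends on $E_\nu$, so multiphoton exchange does not change the coefficient of $E_\nu\ln E_\nu$.

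To derive these formulas, we first factorize the cross-section. Let the neutrino move along $z$ and transfer the energy $yE_\nu$ at virtuality $Q^2=2E_\nu\xi y$. It does not interact with the electric field. Hence, for any $Z\alpha$ and up to terms of relative order $\xi/E_\nu$,
\begin{equation}
\frac{d\sigma_\nu}{d\xi\,dy}=\frac{G_F^2E_\nu}{\pi}\Big[(g_L^2+g_R^2)(Y_+F_2-y^2F_L)+(g_L^2-g_R^2)Y_-F_3\Big],
\label{DIS}
\end{equation}
where $Y_\pm=1\pm(1-y)^2$. The structure functions are discontinuities of a loop of two exact Dirac propagators in the potential $V$.

For $Q^2\gg\Lambda^2$, the light-cone expansion of this loop \cite{BB} has two kinds of terms. If one propagator is hard, it reduces at leading twist to the free propagator times a Wilson line. The other propagator then gives the distributions of $\ell^-$ and $\ell^+$,
\begin{equation}
f^\mp(\xi)=\sum_{\varepsilon_n\lessgtr0}\langle n|(1-\alpha_z)\,\delta(\xi\mp K_n)|n\rangle,\qquad K_n=\varepsilon_n-V-p_z .
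\label{pdf}
\end{equation}
These contain any number of Coulomb exchanges, including capture of the spectator lepton into a bound state. The two helicities are equally populated, by reflection symmetry.

If both propagators are hard, gauge invariance makes the loop a series in the field strength. A product of $n$ field strengths has twist at least $n$, and the term linear in the field has no support at $\xi>0$. Only $n=2$ therefore survives at leading twist. It gives the photon distribution of the classical electric field $\bm E$, which is exactly proportional to $Z^2$. For any function $h$,
\begin{equation}
\int_0^\infty d\eta\,\eta f_\gamma(\eta)\,h(\eta)=\int\frac{d^3q}{(2\pi)^3}\,|\bm E_\perp(\bm q)|^2\,h(|q_z|).
\label{photon}
\end{equation}

The coefficient functions do not depend on the target. With $a=\alpha/2\pi$, and in the $\overline{\rm MS}$ scheme at the scale $\mu$, they give \cite{BBDM}
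\begin{align}
F_2&=\xi(f_2^-+f_1^++2a\,c_2\otimes f_\gamma),\qquad F_L=2a\,\xi\,c_L\otimes f_\gamma,\qquad F_3=\xi(f_2^--f_1^+),\nonumber\\
c_2(x)&=p(x)\ln\frac{Q^2\bar x}{\mu^2x}+8x\bar x-1,\qquad c_L(x)=4x\bar x,\qquad p(x)=x^2+\bar x^2,
\label{coef}
\end{align}
where $\xi=x\eta$ in the convolution.

We may use Eq.~(\ref{coef}) over the whole range of $\xi$ and $y$. The region $Q^2\lesssim\Lambda^2$ has an area of order $(\Lambda^2/E_\nu)\ln E_\nu$, and there the structure functions grow only logarithmically, as does pair photoproduction in a Coulomb field. This region contributes $G_F^2\Lambda^2$ times logarithms. So do the higher-twist terms, of relative size $\Lambda^2/Q^2$, when integrated over the remaining region. The long range of the field does not bring in a larger scale, because the transverse impulse $\int dz\,|\nabla_\perp V|$ is at most of order $Z\alpha/R$ along any straight line.

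The required integrals are
\begin{gather}
\int_0^1dx\,x\,\{p,\ p\ln\bar x,\ 8x\bar x-1,\ 4x\bar x\}=\Big\{\frac13,\ -\frac{41}{72},\ \frac16,\ \frac13\Big\},\nonumber\\
\int_0^1dy\,\{Y_+,\ Y_+\ln y,\ Y_-\}=\Big\{\frac43,\ -\frac{29}{18},\ \frac23\Big\}.
\end{gather}
Since $Q^2/x=2E_\nu\eta y$, they imply $\int dx\,dy\,x(Y_+c_2-y^2c_L)=\frac49[\ln(2E_\nu\eta/\mu^2)-\frac83]$.

In Eq.~(\ref{photon}) one has $|\bm E_\perp|^2=|\bm E|^2\sin^2\theta$, so the photons carry the momentum $\frac43E_C$. The mean of $\ln|\cos\theta|$ with the weight $\sin^2\theta$ is $-\frac43$. Writing $P_i^\mp=\int d\xi\,\xi f_i^\mp$, we obtain
\begin{equation}
\sigma_\nu=\frac{2G_F^2E_\nu}{\pi}\Big[w_2P_2^-+w_1P_1^++(w_1+w_2)\frac{2\alpha E_C}{9\pi}\Big\langle\ln\frac{2E_\nu q}{\mu^2}-4\Big\rangle\Big].
\label{fact}
\end{equation}
For antineutrinos, $P^+$ and $P^-$ are interchanged. Their difference does not mix with the photon distribution. It is finite and defines
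\begin{equation}
D_i=\frac{9\pi}{4\alpha E_C}\,(P_i^--P_i^+).
\label{D}
\end{equation}

It remains to calculate the sum $P=P^-+P^+$. The anticommutation relations on the light front imply that the matrix element in Eq.~(\ref{pdf}), summed over all $n$, is independent of $V$. After the free vacuum is subtracted, this gives the usual crossing relation $f^+(\xi)=-f^-(-\xi)$. The two half-line integrals then combine into the expectation value of a local operator,
\begin{equation}
P=\sum_{\varepsilon_n<0}\langle n|(1-\alpha_z)K_n|n\rangle
=\sum_{\varepsilon_n<0}\langle n|\,\varepsilon_n-V+\alpha_zp_z\,|n\rangle .
\label{local}
\end{equation}
The terms $p_z$ and $\alpha_z(\varepsilon_n-V)$ have dropped out by parity. Let ${\cal E}_\tau$ be the sea energy of $H+\tau\alpha_zp_z$. The Hellmann--Feynman theorem turns Eq.~(\ref{local}) into
\begin{equation}
P=\big(1-Z\partial_Z+\partial_\tau\big)\,{\cal E}_\tau\big|_{\tau=0}.
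\label{HF}
\end{equation}

At order $Z^2$, the parameter $\tau$ is removed by rescaling the $z$ component of the loop momentum. Therefore
\begin{equation}
{\cal E}^{(2)}_\tau=-\frac{1}{2(1+\tau)}\int\frac{d^3q}{(2\pi)^3}|A_0(\bm q)|^2\,q_\tau^2\,\Pi(q_\tau^2),\qquad q_\tau^2=q_\perp^2+(1+\tau)^2q_z^2,
\end{equation}
where $A_0$ is the electrostatic potential and $\Pi$ is the one-loop vacuum polarization. Equation (\ref{HF}) gives
\begin{equation}
P^{(2)}=\int\frac{d^3q}{(2\pi)^3}|A_0|^2\big[q_\perp^2\,\Pi(q^2)-q_z^2\,q^2\,\Pi'(q^2)\big].
\end{equation}
The ultraviolet pole of $\Pi$ multiplies the photon momentum of Eq.~(\ref{photon}). The $\overline{\rm MS}$ subtraction of the lepton distribution thus amounts to using
\begin{equation}
\Pi(q^2)=\frac{2\alpha}{\pi}\int_0^1dx\,x\bar x\,\ln\frac{\mu^2}{m^2+x\bar xq^2}.
\label{Pi}
\end{equation}
After the angular average,
\begin{equation}
P^{(2)}=\frac43E_C\Big\langle\Pi-\frac12q^2\Pi'\Big\rangle=\frac{4\alpha E_C}{9\pi}\Big\langle\ln\frac{\mu^2}{m^2}-v\Big(\frac{q^2}{m^2}\Big)\Big\rangle .
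\end{equation}
Inserting $P^\pm=P^{(2)}/2$ in Eq.~(\ref{fact}) cancels $\mu$ and yields Eq.~(\ref{L}). The photon virtuality and the longitudinal polarization are both included.

The higher orders need no subtraction. By rotational symmetry, $\alpha_zp_z$ can be replaced in Eq.~(\ref{local}) by $\frac13\bm\alpha\cdot\bm p=\frac13(H-V-\beta m)$. Summed over the sea, $V$ gives $Z\partial_Z{\cal E}$ and $\beta m$ gives $m\partial_m{\cal E}$. Hence
\begin{equation}
P-P^{(2)}=\Big[\frac43\,(1-Z\partial_Z)-\frac13\,m\partial_m\Big]{\cal E}_{\rm WK}.
\label{sumrule}
\end{equation}
Division by $4\alpha E_C/9\pi$ gives Eq.~(\ref{C}) and completes the derivation of Eq.~(\ref{main}). As a check, apply the same operator to a single level of a point charge, for which $m\partial_m\varepsilon=\varepsilon$. The result is $\varepsilon-\frac43\langle n|V|n\rangle$, which is the sum rule of Ref.~\cite{AB}.

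We now evaluate the cross-sections for a uniform sphere with $R=\sqrt{5/3}\,r_{\rm ch}$, taking the charge radii $r_{\rm ch}$ from Ref.~\cite{radii}. In this case
\begin{equation}
E_C=\frac{3Z^2\alpha}{5R},\qquad \langle q^2\rangle=\frac{5}{2R^2},\qquad
\langle\ln qR\rangle=\frac{31}{30}-\gamma_E-\ln2=-0.237 .
\end{equation}
The last value follows by writing $F^2$ as the mean of $\sin(qr)/qr$ over the distance $r=2Ru$ between two charges, whose density is proportional to $u^2(2-3u+u^3)$. The function $v$ behaves as $t/10$ at small $t$ and as $\ln t-\frac{13}6$ at large $t$, with $\int_0^\infty dq\,(v-\ln t+\frac{13}{6})=15\pi^2m/16$. Consequently,
\begin{equation}
L_\mu\simeq\ln\frac{2E_\nu}{m_\mu^2R}-4.237-\frac{1}{4m_\mu^2R^2},\qquad
L_e\simeq\ln(2E_\nu R)-1.596-\frac{25\pi}{16}m_eR .
\end{equation}
For tungsten, $R=6.93$ fm and $E_C=683$ MeV. At $E_\nu=1$ TeV this gives $\sigma_0=1.188\times10^{-38}$ cm$^2$, $L_\mu=4.28$ and $L_e=9.48$.

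Table~\ref{tab:born} compares the Born term with the full $2\to4$ integration of Ref.~\cite{LHCtrident}. The two agree within $2\%$ for four nuclei, with no adjusted parameter. This is as close as the simple density and the omitted power terms allow one to expect. The comparison also tests the constant under the logarithm. For real photons we have $\ln(s/m^2)-\frac83$, whereas Ref.~\cite{AGPY} quotes the constant $-\frac{19}{6}$, which would lower our tungsten value by $12\%$. The difference equals $3\int dx\,x\,(2x\bar x)=\frac12$, the contribution of the helicity-flip term that survives as $m\to0$.

\begin{table}[t]
\caption{Coherent Born cross-section for $\nu_\mu\to\nu_\mu\mu^+\mu^-$ at 1 TeV, in $10^{-38}$ cm$^2$. The first row uses $s_W^2=0.23129$. The second is converted from the inverse interaction lengths in Table I of Ref.~\cite{LHCtrident}, with densities of 1.396, 7.87, 19.3 and 11.35 g/cm$^3$.}
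\label{tab:born}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & Ar & Fe & W & Pb\\ \hline
Eqs.~(\ref{main}) and (\ref{L}) & 0.406 & 0.764 & 3.99 & 4.76\\
Ref.~\cite{LHCtrident} & 0.407 & 0.770 & 3.99 & 4.67
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the size of the Coulomb correction. For muons on tungsten $m_\mu R=3.7$, and the leading term of ${\cal E}_{\rm WK}$ in powers of $1/m_\mu R$ is the Euler--Heisenberg energy \cite{EH},
\begin{equation}
{\cal E}_{\rm WK}\simeq-\frac{1}{360\pi^2m_\mu^4}\int d^3r\,|\nabla V|^4=-\frac{2(Z\alpha)^4}{525\pi\,m_\mu^4R^5}.
\end{equation}
Equation (\ref{C}) then gives
\begin{equation}
C_\mu\simeq\frac{4}{105}\,\frac{(Z\alpha)^2}{(m_\mu R)^4}=6\times10^{-5}.
\end{equation}
The relative correction $C_\mu/L_\mu$ is of order $10^{-5}$. It is smaller even than the parameter $m_\mu^2R/E_\nu=4\times10^{-4}$ that controls the omitted power terms.

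For electrons $m_eR\ll1$, so the mass derivative in Eq.~(\ref{C}) can be dropped. One has $Z\partial_Z{\cal E}_{\rm WK}=-Z\bar U$, where $\bar U$ is the Wichmann--Kroll potential energy of a negative unit charge, averaged over the nucleus. At order $Z^4$,
\begin{equation}
C_e\simeq\frac{9\pi Z\bar U}{4\alpha E_C}.
\end{equation}
The same potential raises the $1s$ level of muonic lead, whose orbit is of nuclear size, by about 0.5 keV \cite{BR}. Scaling this with $Z^3$ suggests $\bar U\approx0.4$ keV for tungsten. Then $C_e\approx0.04$ and $C_e/L_e\approx0.4\%$. This input is only an estimate, but a $50\%$ error in it changes $\bar\sigma$ by about $0.2\%$.

The radiative corrections are at least as large as these Coulomb corrections. We calculate them at order $Z^2$, for the cross-section summed over emitted photons. We keep all terms of order $\alpha\sigma_0$ that contain a large logarithm. They come from three sources.

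The first source is photon emission and exchange on the lepton line. The lepton coefficient functions are the one-loop quark ones \cite{BBDM} with $C_F=1$. In units of $a$, their second moments for $F_2$, $F_L$ and $F_3$ are $\frac16$, $\frac23$ and $-\frac23$. The second moment of the splitting function is $-\frac43$, and
\begin{equation}
\gamma'=\int_0^1dz\,z\ln z\,\frac{1+z^2}{1-z}=\frac{85}{36}-\frac{\pi^2}{3}.
\end{equation}
Integration of Eq.~(\ref{DIS}) shows that the neutrino--lepton cross-section at squared energy $\hat s$ is multiplied by $1+a[-\frac43\ln(\hat s/\mu^2)+c]$. The constant depends on whether the Born distribution in $y$ is flat or proportional to $(1-y)^2$. The mean of $\ln y$ is $-1$ or $-\frac{11}6$, respectively, and
\begin{align}
c_{\rm flat}&=\frac43+\gamma'+\frac16-\frac19-\frac5{18}=\frac{125}{36}-\frac{\pi^2}{3},\nonumber\\
c_{(1-y)^2}&=\frac{22}{9}+\gamma'+\frac16-\frac13+\frac56=c_{\rm flat}+2 .
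\end{align}
The five terms come from $\ln y$, $\ln z$, $F_2$, $F_L$ and $F_3-F_2$. Adding the matching constant $-\frac{17}{9}$ for an on-shell electron target reproduces the known corrections to neutrino--electron scattering \cite{SSM}.

For a photon of momentum $\eta$ we choose $\mu^2=2E_\nu\eta$, so that the photon coefficient contains no large logarithm. Let $M$ be the fraction of the photon momentum carried by leptons of one charge. At lowest order $M=a\lambda/3$, where $\lambda$ is $\ln\mu^2$ plus a constant and has the mean value $L_i+\frac83$. The evolution equation is
\begin{equation}
\frac{dM}{d\ln\mu^2}=\frac a3+\frac{37}{54}a^2-\frac43\,aM,
\end{equation}
where $\frac{37}{54}$ is the Abelian part of the two-loop anomalous dimension \cite{Larin}. Its solution is
\begin{equation}
M=\frac a3\Big[\lambda+a\Big(-\frac23\lambda^2+\frac{37}{18}\lambda+{\cal O}(1)\Big)\Big].
\end{equation}
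In the hard factor, $\ln(\hat s/\mu^2)=\ln x$. Its mean with the leading-logarithmic weight $xp(x)$ is $-\frac{11}{24}$, which contributes $\frac{11}{18}$ after multiplication by $-\frac43$. Thus $L_i$ is replaced by
\begin{equation}
L_i+a\Big[-\frac23\lambda^2+\Big(\frac{37}{18}+\frac{11}{18}+c\Big)\lambda\Big]
=L_i+a\Big[-\frac23L_i^2+\Big(c-\frac89\Big)L_i+{\cal O}(1)\Big].
\end{equation}
The spread of $\lambda$ over the photon spectrum affects only the ${\cal O}(1)$ term. Summing over helicities, we find
\begin{equation}
\Delta\sigma_\gamma=\frac{\alpha\sigma_0}{2\pi}\Big[\sum_iw_iL_i\Big(-\frac23L_i+\frac{31}{12}-\frac{\pi^2}{3}\Big)+\frac23\big(g_L^2L_1+g_R^2L_2\big)\Big].
\label{rad}
\end{equation}

The second source is vacuum polarization on the Coulomb photon. It multiplies $F(q)$ by $1+\Pi(0)-\Pi(q^2)$, with $\alpha$ taken in the Thomson limit. The electron loop gives the relative correction
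\begin{equation}
\delta_{\rm VP}=\frac{2\alpha}{3\pi}\Big[\Big\langle\ln\frac{q^2}{m_e^2}\Big\rangle-\frac53+\frac{5\pi}{4}m_eR\Big]=0.92\%
\label{VP}
\end{equation}
for tungsten. The muon loop adds less than $0.01\%$.

The third source is the correction to the weak couplings, which affects only the equal-flavor channels. The matching and running of Hill and Tomalak \cite{HT} give $g_L=0.7269$ or $-0.2731$ and $g_R=0.2331$ at $\mu=2$ GeV. A fermion loop joined to the lepton line by a photon shifts both couplings by
\begin{equation}
\Delta g(Q^2)=\frac12\sum_fN_fQ_f\,(g_L^f+g_R^f)\,\Pi_f(Q^2).
\label{penguin}
\end{equation}
Here $N_f$ and $Q_f$ are the number of colors and the charge, and $\Pi_f$ is Eq.~(\ref{Pi}) with $m=m_f$. This shift cancels the $\mu$ dependence of the couplings.

The geometric mean of $Q^2$ on tungsten at 1 TeV is about 2 GeV$^2$. With the couplings of Ref.~\cite{HT}, the coefficients of $\Pi_f$ for $e,\mu,u,d,s$ nearly cancel and sum to 0.08. Free quark loops, including charm, then give $\Delta g\approx3\times10^{-4}$. This changes the cross-section by at most about $0.1\%$, so the hadronic uncertainty is unimportant. The only other closed loop at this order is the axial triangle with two photons. It belongs to the two-loop photon coefficient and carries no large logarithm.

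\begin{table}[t]
\caption{Coherent cross-sections on tungsten at 1 TeV, averaged over neutrino and antineutrino, in $10^{-38}$ cm$^2$. The corrections are percentages of the Born value $\sigma_B$ with $s_W^2=0.23129$. They come from multiphoton exchange ($\delta_C$, using the estimate of $\bar U$), Eq.~(\ref{rad}) ($\delta_\gamma$) and the couplings ($\delta_g$). The total also includes $\delta_{\rm VP}$. Entries are rounded separately.}
\label{tab:corr}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Channel & $\sigma_B$ & $\delta_C$ & $\delta_\gamma$ & $\delta_g$ & Total & $\bar\sigma$\\ \hline
$\nu_\mu\to\nu_\mu\mu^-\mu^+$ & 3.99 & 0.0 & $-0.36$ & $-0.8$ & $-0.3$ & 3.98\\
$\nu_\mu\to\nu_e\mu^-e^+$ & 12.96 & $+0.4$ & $-0.73$ & 0 & $+0.6$ & 13.03\\
$\nu_\mu\to\nu_\mu e^-e^+$ & 1.89 & $+0.4$ & $-0.76$ & $+2.5$ & $+3.1$ & 1.95\\
$\nu_e\to\nu_e\mu^-\mu^+$ & 0.853 & 0.0 & $-0.36$ & $+2.5$ & $+3.1$ & 0.879\\
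$\nu_e\to\nu_\mu e^-\mu^+$ & 8.84 & $+0.2$ & $-0.49$ & 0 & $+0.6$ & 8.90\\
$\nu_e\to\nu_ee^-e^+$ & 8.83 & $+0.4$ & $-0.76$ & $-0.8$ & $-0.2$ & 8.81
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, Table~\ref{tab:corr} collects the results for the six channels studied in Ref.~\cite{FGG}. The absolute values inherit the errors of the uniform-sphere model and of the high-energy limit. The percentages are insensitive to both, and vary only logarithmically with energy. For precise work they should be applied to a numerical Born calculation with a measured form factor and full boson propagators. They imply that the coherent yields at FASER$\nu$2, for equal neutrino and antineutrino fluxes, change by less than $1\%$ in the four channels with $W$ exchange. The two purely neutral-current channels increase by about $3\%$.

The main omitted radiative term has the form $\kappa\,(\alpha/2\pi)\,\sigma_0(w_1+w_2)$, where $\kappa$ contains no large logarithm. Even $|\kappa|=20$ would move the dimuon cross-section by only $0.5\%$. We therefore estimate the error of $\bar\sigma$ due to QED effects and weak couplings to be below $1\%$.

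Unequal neutrino and antineutrino fluxes bring in the constants $D_i$, multiplied by the flux asymmetry. We have not evaluated them. They begin with three field strengths, so power counting gives $D_e={\cal O}(Z\alpha)$ and $D_\mu={\cal O}[Z\alpha/(m_\mu R)^2]$. With unit coefficients, and for a pure neutrino beam, this would mean about $0.4\%$ in the main dimuon channel and several percent in channels with electrons.

In summary, we have derived the high-energy coherent trident cross-section to all orders in $Z\alpha$. Its neutrino--antineutrino average is fixed by the nuclear form factor and the energy of the Dirac sea, through Eqs.~(\ref{main})--(\ref{C}). Equations (\ref{rad})--(\ref{penguin}) add the logarithmically enhanced radiative corrections. Together they replace the $6\%$ and $5\%$ allowances for tungsten by a calculated shift, equal to $-0.3\%$ in the main dimuon channel. The results apply to total coherent rates. The charge asymmetry, the corrections in the presence of detector cuts and those to incoherent scattering remain to be calculated.

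\end{document}
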